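\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\symm}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\cx}{\mathsf c}
\newcommand{\M}{\mathsf M}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\ps}{\mathsf{ps}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\qb}[3]{\begin{bmatrix}#1\\#2\end{bmatrix}_{#3}}
\allowdisplaybreaks

\title{Factorizations in Hecke algebras: reflection groups and arbitrary cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastidas, Brauner, Guay-Paquet, Morales, Park and Saliola deformed the classical factorization formulas for the long cycle to the type $A$ Hecke algebra. We extend their two main theorems, by uniform formulas, to the Coxeter groups of coincidental type and to $G(r,1,n)$. We prove that for every other irreducible finite Coxeter group, no central deformation of the sum of reflections satisfies a product formula of the same shape. In type $A$ we also allow arbitrary cycle types, either for the factors or for the permutation being factored. This gives a $q$-analogue of the Goulden--Jackson cactus formula and a link with the operator $\nabla$.
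\end{abstract}
\maketitle

\section{Introduction}

The long cycle of $\symm_n$ has $n^{n-2}$ factorizations into $n-1$ transpositions. This count has been extended in three directions. One may replace $\symm_n$ by another reflection group \cite{CS,LM}, prescribe the cycle types of the factors \cite{GJ,BM}, or factor a permutation of another cycle type \cite{Las}.

Bastidas, Brauner, Guay-Paquet, Morales, Park and Saliola \cite{B+} moved the long cycle problem to the Hecke algebra $\HH_n(q)$. In place of a number of factorizations, they compute one coefficient of a symmetric function of the Jucys--Murphy elements. In \cite[\S5]{B+} they raise the questions of other types, of other permutations, and of a connection with diagonal harmonics. We extend their results in all three classical directions. Table~\ref{tab} shows some of the formulas.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
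\begin{tabular}{lcll}\toprule
$W$ & gap $g$ & $a_q(W;n)$ & $b_q(W;n)$\\ \midrule
$A_n$ (from \cite{B+}) & $1$ & $[n+1]^{n-1}$ & $[2n]!/([n]!\,[n+1]!)$\\
$G(r,1,n)$ & $r$ & $[n]_{q^r}^{\,n}$ & $\left[\begin{smallmatrix}2n-1\\ n\end{smallmatrix}\right]_{q^r}$\\
$I_2(h)$ & $h-2$ & $[h](1+q^{h-2})/[2]$ & $[2h-2]/[2]$\\
$H_3$ & $4$ & $[8][10]^2[12]/([2][4]^2[6])$ & $[14][18]/([2][6])$\\ \bottomrule
\end{tabular}
\medskip
\caption{Minimal factorizations of a Coxeter element, up to a power of $q$.}\label{tab}
\end{table}

\subsection{Prototypical factorization results in type $A$}
We write $[j]=[j]_q=(q^j-1)/(q-1)$ for $j\in\mathbb Z$, and we follow \cite{Mac} for symmetric functions. Let $\cx\in\symm_n$ be the long cycle. Let $f(\Xi_n(q))$ be the value of a symmetric function $f$ at the elements $J_i(q)=\sum_{j<i}q^{j-i}T_{(j\,i)}$, for $1\le i\le n$.

\begin{theorem}[\cite{B+}]\label{thm:source}
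The following hold in $\HH_n(q)$.
\begin{enumerate}
\item With $x_k=(n-q^{-k}[n])/(1-q)$,
\[\sum_{j\ge0}[T_\cx]\,e_1^j(\Xi_n(q))\,t^j=\frac{q^{-\binom n2}[n]^{n-2}\,t^{n-1}}{\prod_{k=0}^{n-1}(1-x_kt)}.\]
\item With $C_{n-1}(q)=[2n-2]!/([n-1]!\,[n]!)$,
\[\sum_{j\ge0}[T_\cx]\,h_j(\Xi_n(q))\,t^j=\frac{q^{-\binom n2}C_{n-1}(q)\,t^{n-1}}{\prod_{|k|<n}(1-[k]t)}.\]
\item The generating polynomial of the coefficients $[T_\cx](e_{p_1}\cdots e_{p_m})(\Xi_n(q))$ has an explicit expansion in a $q$-binomial basis (the case $A_{n-1}$ of Theorem~\ref{thm:A}(3) below).
\item If $f$ is homogeneous of degree $n-1$, then $[T_\cx]f(\Xi_n(q))=q^{-\binom n2}f(1,q,\dots,q^{n-1})/[n]$.
\end{enumerate}
\end{theorem}

Part (3) involves the number $\M^n_{(\rho_1,\dots,\rho_m)}(q)$ of tuples of subspaces of $\mathbb F_q^n$ that have dimensions $\rho_1,\dots,\rho_m$ and together span $\mathbb F_q^n$. It is a polynomial in $q$ with nonnegative coefficients \cite[\S4]{B+}.

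\subsection{New factorization results}

\subsubsection{Other reflection groups}
Let $W$ be an irreducible finite Coxeter group of rank $n$, or the group $G(r,1,n)$ with $r\ge2$. Let $\cx$ be a Coxeter element and let $d_1\le\dots\le d_n=h$ be the degrees. Put $P_W=\prod_i[d_i]$. The \emph{coexponents} are $\varepsilon_i=h+1-d_{n+1-i}$; for Coxeter groups $\varepsilon_i=d_i-1$.

In this paper, $W$ is called \emph{coincidental} if it is $A_n$, $G(r,1,n)$, $I_2(h)$ or $H_3$. This includes $B_n=G(2,1,n)$. For these groups $\varepsilon_i=1+g(i-1)$, with $g$ as in Table~\ref{tab}.

In \S\ref{ssec:JM} we define central elements $f(\Xi_W(q))$ of the Hecke algebra of $W$. Except for $H_3$, they are values of $f$ at Jucys--Murphy elements. Set
\begin{gather*}
a_q(W;j)=[T_\cx]\,e_1^j(\Xi_W(q)),\qquad b_q(W;j)=[T_\cx]\,h_j(\Xi_W(q)),\\
c_q(W;p_1,\dots,p_m)=[T_\cx]\,(e_{p_1}\cdots e_{p_m})(\Xi_W(q)).
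\end{gather*}
At $q=1$, the first counts factorizations of $\cx$ into $j$ reflections. The second counts the monotone ones when $W\neq H_3$. For coincidental $W$, the third counts factorizations of $\cx$ whose $i$th factor has fixed space of codimension $p_i$.

For $0\le k\le n$, define a multiset and a polynomial by
\begin{equation}\label{eq:Ck}
\mathcal C_k=\{-\varepsilon_1,\dots,-\varepsilon_k,\ h-\varepsilon_{k+1},\dots,h-\varepsilon_n\},\qquad
\binom tk_W=\prod_{i=1}^k\frac{t+[-\varepsilon_i]}{[d_i]}.
\end{equation}
Let $\ps$ be the specialization of symmetric functions sending the $j$th power sum to $(1-q^{hj})/(1-q^{gj})$. When $g$ divides $h$, we have $\ps(f)=f(1,q^g,\dots,q^{h-g})$.

\begin{maintheorem}[proved in \S\ref{ssec:A}]\label{thm:A}
Let $W$ be coincidental. Put $\varepsilon=\sum_i\varepsilon_i$ and $\kappa=q^{-\varepsilon}\prod_{i=1}^n[gi]/[d_i]$.
\begin{enumerate}
\item With $x_k=\sum_{\gamma\in\mathcal C_k}[\gamma]$,
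\[\sum_{j\ge0}a_q(W;j)\,t^j=\frac{\kappa\,([h]/[g])^n\,t^n}{\prod_{k=0}^n(1-x_kt)}.\]
\item We have
\[\sum_{j\ge0}b_q(W;j)\,t^j=q^{-\varepsilon}\prod_{i=1}^n\frac{[h+\varepsilon_i-1]}{[d_i]}\cdot\frac{t}{(1-[-\varepsilon_i]t)(1-[h-\varepsilon_i]t)}.\]
\item With all indices $p_i$ and $\rho_i$ running from $0$ to $n$,
\[\sum_{p}c_q(W;p_1,\dots,p_m)\prod_{i=1}^m t_i^{\,n-p_i}
=P_W^{m-1}\sum_{\rho}\M^n_{\rho}(q^g)\prod_{i=1}^m q^{-\rho_i(1+g(n-\rho_i))}\binom{t_i}{n-\rho_i}_W.\]
\item Let $f$ be homogeneous. Then $[T_\cx]f(\Xi_W(q))$ equals $0$ if $\deg f<n$, and equals $\kappa\,\ps(f)$ if $\deg f=n$. In particular, when $p_1+\dots+p_m=n$,
\[c_q(W;p_1,\dots,p_m)=\kappa\prod_{i=1}^m q^{g\binom{p_i}2}\prod_{j=1}^{p_i}\frac{[d_{n+1-j}]}{[gj]}.\]
\end{enumerate}
\end{maintheorem}

The case $W=A_{n-1}$ is Theorem~\ref{thm:source}. At $q=1$, a formula of the shape (1) holds for \emph{every} $W$, by Chapuy and Stump \cite{CS}. Our next result shows that, among Coxeter groups, it deforms only in the coincidental types, whichever central element one uses.

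\begin{maintheorem}[proved in \S\ref{ssec:B}]\label{thm:B}
Let $W$ be an irreducible finite Coxeter group of rank $n$, and let $K=\C(q^{1/2})$. The following are equivalent.
\begin{enumerate}
\item $W$ has type $A_n$, $B_n$, $I_2(h)$ or $H_3$.
\item The Hecke algebra of $W$ over $K$ has a central element $z$ that specializes at $q^{1/2}=1$ to the sum of all reflections and satisfies
\[\sum_{j\ge0}\big([T_\cx]z^j\big)t^j=\frac{A\,t^n}{D(t)}\]
for some $A\in K$ and some $D\in K[t]$ with $D(0)=1$ and $\deg D\le n+1$.
\end{enumerate}
\end{maintheorem}

In type $D$ we still obtain closed formulas, with one extra linear factor in the numerator (Theorem~\ref{thm:typeD}).

\subsubsection{Arbitrary cycle types}
We return to $\symm_n$. For $\mu\vdash n$ with $\ell(\mu)$ parts, put $\bar\mu=(\mu_1-1,\dots,\mu_{\ell(\mu)}-1)$. Let $T_\mu=T_w$, where $w$ has minimal length among permutations of cycle type $\mu$. Let $\Gamma_\mu$ be the Geck--Rouquier element deforming the class sum of $\mu$, and put $\widetilde\Gamma_\mu=q^{-|\bar\mu|}\Gamma_\mu$.

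Since $e_p(\Xi_n(q))=\sum_{|\bar\mu|=p}\widetilde\Gamma_\mu$ by \cite{FG}, Theorem~\ref{thm:source}(3) evaluates certain sums of the coefficients $[T_\cx]\widetilde\Gamma_{\mu^1}\cdots\widetilde\Gamma_{\mu^m}$. We determine the individual coefficients.

Square brackets after a symmetric function denote plethystic substitution, with $X=x_1+x_2+\cdots$. Let $\bar q_\mu=(q-1)^{-\ell(\mu)}h_\mu[(q-1)X]$, which deforms the power sum $p_\mu$. Let $P_\nu(x;t)$ be the Hall--Littlewood function, and put $b(\nu)=\sum_i(i-1)\nu_i$.

\begin{maintheorem}[proved in \S\ref{ssec:C}]\label{thm:C}
Let $x^1,\dots,x^m$ be independent sets of variables. Summing over $m$-tuples of partitions of $n$,
\begin{equation}\label{eq:C1}
\sum_{\mu^1,\dots,\mu^m}\big([T_\cx]\widetilde\Gamma_{\mu^1}\cdots\widetilde\Gamma_{\mu^m}\big)\prod_i\bar q_{\mu^i}(x^i)
=[n]!^{\,m-1}\sum_{\nu^1,\dots,\nu^m}\M^{n-1}_{(|\bar\nu^1|,\dots,|\bar\nu^m|)}(q)\prod_i\frac{P_{\nu^i}(x^i;q^{-1})}{q^{b(\nu^i)}\qb{n-1}{|\bar\nu^i|}q}.
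\end{equation}
Moreover, if $|\bar\mu^1|+\dots+|\bar\mu^m|=n-1$, then
\begin{equation}\label{eq:C2}
[T_\cx]\,\Gamma_{\mu^1}\cdots\Gamma_{\mu^m}=\Big(q^{-\binom n2}[n]\Big)^{m-1}\prod_{i=1}^m\frac{m_{\mu^i}(1,q,\dots,q^{\ell(\mu^i)-1})}{[\ell(\mu^i)]}.
\end{equation}
\end{maintheorem}

Finally, we replace $T_\cx$ by any $T_\mu$. Write $\ct(\square)=j-i$ for the content of a cell $\square=(i,j)$, and $\ct(\nu)$ for the sum of the contents of $\nu$. Define a linear operator by
\[\nabla s_\nu[X/(1-q)]=q^{\ct(\nu)}s_\nu[X/(1-q)].\]
This is the Bergeron--Garsia operator at $t=1/q$ \cite{BGHT}. Put $L_i=1+(q-1)J_i(q)$ and
\[G_\nu=s_\nu\Big[(q-1)X+\frac q{q-1}\Big].\]
The $G_\nu$ form a basis of the symmetric functions, so part (1) below covers all degrees.

\begin{maintheorem}[proved in \S\ref{ssec:D}]\label{thm:D}
Let $\mu\vdash n$ have $\ell$ parts, and put $d=n-\ell$.
\begin{enumerate}
\item For every partition $\nu$,
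\[[T_\mu]\,G_\nu(L_1,\dots,L_n)=(-1)^{n+|\nu|}(1-q^{-1})^d\,q^{\ct(\nu)}\,[x^\mu]\Big(s_\nu\Big[(q-1)X-\frac q{q-1}\Big]\prod_{i=1}^\ell(1-x_i)\Big).\]
\item If $f$ is homogeneous of degree $d$, then
\[[T_\mu]\,f(\Xi_n(q))=q^{-d}\,\langle\nabla e_{\bar\mu},\,\omega f\rangle.\]
\end{enumerate}
\end{maintheorem}

\subsection{Earlier work and other $q$-analogues}
Lewis and Morales \cite{LM} proved Theorem~\ref{thm:A}(3) at $q=1$ for $G(r,1,n)$, and also studied other groups. At $q=1$, \eqref{eq:C1} is the formula for colored factorizations studied by Bernardi and Morales \cite{BM}, and \eqref{eq:C2} is due to Goulden and Jackson \cite{GJ}. The authors of \cite{B+} have since obtained a $q$-analogue of the Harer--Zagier formula \cite{B+2}, which concerns a factor of cycle type $(2,\dots,2)$.

Our main input for Coxeter groups is a trace formula of Galashin, Lam, Trinh and Williams \cite{GLTW}, extended to spetsial groups by Miller \cite{Mil}. Defant and Williams \cite{DW} use it to study Hecke coefficients of pure braids to leading order at $q=1$. The idea of grouping characters by their value on the sum of reflections comes from Michel \cite{Mic} and Douvropoulos \cite{Dou}. Jucys--Murphy elements for towers of reflection groups appear in \cite{CD}. Products over multisets like $\mathcal C_k$, and $q$-Narayana numbers for coincidental groups, appear in the invariant theory of Reiner, Shepler and Sommers \cite{RSS}.

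The coefficient in Theorem~\ref{thm:D}(2) was known to depend only on $f$ and $\bar\mu$ \cite{FW}; see \cite{Mel,Ryb} for further stability results. Lemma~\ref{lem:GHT} is a form of an identity of Garsia, Haiman and Tesler \cite{GHT} at $t=1/q$, and only its application is ours.

\subsection{Outline}
Section~\ref{sec:back} collects background. Section~\ref{sec:main} contains the proofs, with the common technique in \S\ref{ssec:tech}. Section~\ref{sec:final} discusses consequences and open cases.

\section{Background: characters and centers of Hecke algebras}\label{sec:back}

\subsection{The Hecke algebra of $W$}
For a Coxeter group, $\HH_W$ is the Iwahori--Hecke algebra over $\C[q^{\pm1}]$, with quadratic relations $(T_s-q)(T_s+1)=0$. Its trace $\tau$ extracts the coefficient of the identity.

For $G(r,1,n)$, $\HH_W$ is the Ariki--Koike algebra \cite{AK}, with the trace $\tau$ of \cite{MM}. Its generators $T_0,\dots,T_{n-1}$ satisfy the type $B$ braid relations, the quadratic relation for $T_1,\dots,T_{n-1}$, and
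\[\prod_{s=0}^{r-1}(T_0-u_s)=0,\qquad (u_0,\dots,u_{r-1})=(q,\zeta,\dots,\zeta^{r-1}),\quad\zeta=e^{2\pi i/r}.\]

We use the following standard facts \cite{GP,AK,MM}. Over $K=\C(q^{1/2})$, the algebra is split semisimple. Its irreducible characters specialize at $q^{1/2}=1$ to those of $W$, and we use the same letter for both. We have $\tau=\sum_\chi\chi/S_\chi$, where the $S_\chi$ are the Schur elements. The central idempotents $\pi_\chi$ are regular at $q^{1/2}=1$ and specialize to those of $\C[W]$.

Let $T$ be the product of the $n$ generators, in the order $T_0T_1\cdots T_{n-1}$ for $G(r,1,n)$. Let $\cx^{-1}\in W$ be its specialization. For a Coxeter group,
\begin{equation}\label{eq:coef}
[T_\cx]z=q^{-n}\tau(zT),\qquad\text{so that}\qquad [T_\cx]\pi_\chi=q^{-n}\chi(T)/S_\chi.
\end{equation}
For $G(r,1,n)$ we take \eqref{eq:coef} as the definition of $[T_\cx]z$. At $q=1$ it is the coefficient of $\cx$.

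The group has $N=\sum_i(h-\varepsilon_i)$ reflections. Their sum acts on $\chi$ by an integer, which we write as $N-hk_\chi$. We call the rational number $k_\chi\ge0$ the \emph{level} of $\chi$.

For a Coxeter group, $2N=nh$ and $T^h=T_{w_0}^2$. The central element $\theta_W=q^{-N}T_{w_0}^2$ acts on $\chi$ by $q$ raised to the eigenvalue of the sum of reflections \cite[Thm.~9.2.2]{GP}. This last fact also holds for reducible groups.

\begin{theorem}[{\cite[\S6]{GLTW}; see also \cite[Thm.~1.1]{Mil}}]\label{thm:GLTW}
If $W$ is an irreducible finite Coxeter group and $p>0$ is coprime to $h$, then
\[\tau(T^{-p})=q^{-np}(1-q)^n\prod_{i=1}^n\frac{[p+(p\varepsilon_i\bmod h)]}{[d_i]}.\]
\end{theorem}

\subsection{The Jucys--Murphy elements}\label{ssec:JM}
Consider the towers $1=W_0\subseteq W_1\subseteq\dots\subseteq W_n=W$ given by $W_i=A_i$, by $W_i=G(r,1,i)$, by $W_i=D_i$ (with $D_1$ trivial), and by $A_1\subset I_2(h)$. Let $J_i\in\C[W]$ be the sum of the reflections in $W_i\setminus W_{i-1}$. A reflection factorization is \emph{monotone} if the indices $i$ of its factors weakly increase.

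In types $A$, $D$ and $I_2$, put $Y_i=\theta_{W_i}\theta_{W_{i-1}}^{-1}$. For $G(r,1,n)$, put $Y_i=q^{-1}L_i^r$, where $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. The $Y_i$ commute and specialize to $1$, so we may define
\[J_i(q)=\frac{Y_i-1}{q-1}\in\HH_W,\qquad f(\Xi_W(q))=f(J_1(q),\dots,J_n(q)).\]

On each irreducible module the $J_i(q)$ are simultaneously diagonalizable. Their joint eigenvalues are $([\gamma_1],\dots,[\gamma_n])$, where $(\gamma_1,\dots,\gamma_n)$ runs over the joint eigenvalues of the $J_i$. For Coxeter groups this follows from the eigenvalues of the $\theta_{W_i}$, because specialization preserves branching multiplicities. For $G(r,1,n)$ it follows from the seminormal form \cite{AK}. There $L_i$ acts by $u_sq^{\ct(\square)}$ on a tableau that has $i$ in the cell $\square$ of component $s$.

In each case the multiset $\cont(\chi)=\{\gamma_1,\dots,\gamma_n\}$ depends only on $\chi$:
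\begin{itemize}
\item For $A_n$, it consists of the contents of the partition, with one $0$ removed. Our $J_i(q)$ is the element called $J_{i+1}(q)$ in \cite{B+}.
\item For $G(r,1,n)$, a cell contributes $r\,\ct(\square)+r-1$ if it lies in component $0$, and $r\,\ct(\square)-1$ otherwise.
\item For $D_n$, each cell contributes $2\,\ct(\square)$. The cells are those of a bipartition whose $B_n$-character contains $\chi$ on restriction.
\item For $I_2(h)$, it is $\{1,h-1\}$ for the trivial character, $\{-1,1-h\}$ for the sign, and $\{1,-1\}$ otherwise.
\end{itemize}
Writing $[\mathcal C]=\{[\gamma]:\gamma\in\mathcal C\}$, we obtain
\begin{equation}\label{eq:spectral}
f(\Xi_W(q))=\sum_\chi f\big([\cont(\chi)]\big)\,\pi_\chi.
\end{equation}

For $A_n$, $G(r,1,n)$ and $I_2(h)$ there is the classical identity $\prod_i(t+J_i)=\sum_w t^{\dim\operatorname{Fix}(w)}w$. So the right side acts on $\chi$ by $\prod_{\gamma\in\cont(\chi)}(t+\gamma)$. For $H_3$ we define $\cont(\chi)$ by this property, and we define $f(\Xi_W(q))$ over $K$ by \eqref{eq:spectral}.

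The trivial and sign characters of $H_3$ then have contents $\{1,5,9\}$ and $\{-1,-5,-9\}$. For any other $\chi$, the eigenvalue is a monic cubic in $t$ that vanishes at $t=\pm1$, by orthogonality of characters. Its $t^2$ coefficient is $15-10k_\chi$, so $\cont(\chi)=\{1,-1,15-10k_\chi\}$.

\subsection{Type $A$ and symmetric functions}
Put $U=1/(1-q)$. For $\lambda\vdash n$, put $F_\lambda=(1-q)^ns_\lambda[U]$. The projector formula \cite[\S2.2]{B+} and Ram's Frobenius formula \cite{Ram} state that
\begin{equation}\label{eq:Ram}
\pi_\lambda=F_\lambda\sum_{\mu\vdash n}\chi^\lambda(T_\mu)\widetilde\Gamma_\mu,\qquad
\sum_{\lambda\vdash n}\chi^\lambda(T_\mu)s_\lambda=\bar q_\mu.
\end{equation}
For central $z$, the coefficient of $\Gamma_\mu$ in $z$ is $[T_\mu]z$. We also use, from \cite[\S4]{B+},
\begin{equation}\label{eq:M}
\M^n_\rho(q)=\sum_{k=0}^n(-1)^kq^{\binom k2}\qb nkq\prod_i\qb{n-k}{\rho_i}q.
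\end{equation}
This equals $0$ if $\sum_i\rho_i<n$, and equals $q^{\binom n2-\sum_i\binom{\rho_i}2}[n]!/\prod_i[\rho_i]!$ if $\sum_i\rho_i=n$.

\section{Main results}\label{sec:main}

\subsection{Grouping isotypic projectors by level}\label{ssec:tech}
As in \cite{B+}, we extract $[T_\cx]$ from \eqref{eq:spectral}. We do so in three steps: we find the contents of the characters that contribute, we add up the contributions on each level, and we evaluate the resulting sum.

\begin{lemma}\label{lem:support}
Let $W$ be $A_n$, $G(r,1,n)$ or $D_n$, and suppose that $[T_\cx]\pi_\chi\ne0$. Then $k=k_\chi$ lies in $\{0,\dots,n\}$. In the first two cases $\cont(\chi)=\mathcal C_k$. In type $D_n$,
\[\cont(\chi)=\{0\}\sqcup\{2j:1-k\le j\le n-1-k\}.\]
\end{lemma}

\begin{proof}
The element $T^h$ acts on $\chi$ by a power $q^b$. For $G(r,1,n)$ this follows from $T^n=q^{\binom n2}L_1\cdots L_n$. Hence $\chi(T)$ is a complex multiple of $q^{b/h}$, and specializing shows that $\chi(\cx^{-1})\ne0$. We now apply the Murnaghan--Nakayama rule for wreath products, as in \cite{CS}. Each multiset in the statement has sum $N-hk$, so it suffices to identify the contents.

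For $A_n$, the character is indexed by a hook, and $\cont(\chi)=\mathcal C_k$ with $k$ its leg length.

For $G(r,1,n)$, it is indexed by a single hook, say with leg length $j$ in component $s$. Then $\cont(\chi)=\mathcal C_k$, where $k=j$ if $s=0$ and $k=j+1$ otherwise.

For $D_n$, the cycles of $\cx$ have lengths $n-1$ and $1$. So $\cx$ commutes with a sign change in $B_n\setminus D_n$, and all constituents of a restricted $B_n$-character agree at $\cx$. The $B_n$-character above $\chi$ is therefore nonzero at $\cx$. Its bipartition is obtained by adding one cell to a single hook of size $n-1$.

If that cell has content $0$, the claim holds with $1\le k\le n-1$. Otherwise the bipartition is a single hook of size $n$. The two terms of the rule then cancel unless the hook is a row or a column, and these give $k=0$ and $k=n$.
\end{proof}

For rational $k$, put $w_k=\sum_{\chi:\,k_\chi=k}[T_\cx]\pi_\chi$.

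\begin{lemma}\label{lem:weights}
For every $W$, we have $w_k=0$ unless $k\in\{0,\dots,n\}$, and
\begin{equation}\label{eq:weights}
\sum_{k=0}^nw_kz^k=\frac1{P_W}\prod_{i=1}^n(1-q^{\varepsilon_i-1}z).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a Coxeter group, and take $p=jh-1$ in Theorem~\ref{thm:GLTW}. Then $p\varepsilon_i\bmod h=\varepsilon_{n+1-i}$. Since $T^h$ acts on $\chi$ by $q^{h(n-k_\chi)}$, we have $\tau(T^{-p})=q^{-np}\sum_kw_kq^{jhk}$. Hence
\[\sum_kw_k\,q^{jhk}=\frac1{P_W}\prod_{i=1}^n(1-q^{\varepsilon_i-1}q^{jh})\qquad\text{for all }j\ge1.\]
Both sides are polynomials in $q^j$, and comparing coefficients proves the claim.

Now let $W=G(r,1,n)$. The first assertion follows from Lemma~\ref{lem:support}. Label the hook with leg length $j$ in component $s$ by $y=u_sq^{-j}$. These $rn$ labels are distinct, and $y^r=q^{r(1-k_\chi)}$. On this module $T_0$ acts by the scalar $u_s$, so the type $A$ character value gives
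\[\chi(T)=u_s(-1)^jq^{n-1-j}=(-1)^jq^{n-1}y.\]
For this multipartition, the formula for Schur elements in \cite[Thm.~3.2]{CJ} reads
\[S_\chi=q^{-\binom{j+1}2}[n]\,[j]!\,[n-1-j]!\prod_{s'\ne s}\prod_{i=0}^{n-1}\Big(1-q^{i-j}\frac{u_s}{u_{s'}}\Big)
=\frac{(-1)^j[n]}{(1-q)^{n-1}}\prod_{y'\ne y}\Big(1-\frac y{y'}\Big),\]
where $y'$ runs over the labels. Thus $[T_\cx]\pi_\chi$ equals $y/\prod_{y'\ne y}(1-y/y')$ times a factor independent of $\chi$.

Lagrange interpolation at $0$ gives $\sum_yy^b/\prod_{y'\ne y}(1-y/y')=0$ for $0<b<rn$. Taking $b=1+ri$ shows that $\sum_kw_kz^k$ vanishes at $z=q^{-ri}$ for $0\le i<n$. Finally, level $0$ contains only the trivial character, for which $\chi(T)=q^n$ and $S_\chi=P_W$. So $w_0=1/P_W$, and \eqref{eq:weights} follows.
\end{proof}

The next lemma does not refer to a group. We leave $\varepsilon_1$ arbitrary so that it also applies to type $D$.

\begin{lemma}\label{lem:diff}
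Fix positive integers $n,g,h$ and an integer $\beta$. Put $\varepsilon_i=\beta+g(i-1)$ and $Q=q^g$. Define $\mathcal C_k$ by \eqref{eq:Ck}, let $x_k=\sum_{\gamma\in\mathcal C_k}[\gamma]$, and set
\[\Delta_\beta(f)=\sum_{k=0}^n(-1)^kQ^{\binom k2}\qb nkQ f([\mathcal C_k]).\]
\begin{enumerate}
\item For homogeneous $f$, the value $\Delta_\beta(f)$ is $0$ if $\deg f<n$, and is $q^{-\sum_i\varepsilon_i}\,\ps(f)\prod_{i=1}^n[gi]$ if $\deg f=n$.
\item We have
\[\sum_{j\ge0}\Delta_\beta(e_1^j)t^j=\frac{\Delta_\beta(e_1^n)\,t^n}{\prod_{k=0}^n(1-x_kt)},\qquad
\sum_{j\ge0}\Delta_\beta(h_j)t^j=\frac{\Delta_\beta(h_n)\,t^n}{\prod_{i=1}^n(1-[-\varepsilon_i]t)(1-[h-\varepsilon_i]t)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=Q^{-k}$. For $j\ge1$, summing a geometric series gives
\[\sum_{\gamma\in\mathcal C_k}q^{j\gamma}=\sum_{i=1}^nq^{-j\varepsilon_i}+q^{j(g-\beta)}\,\frac{1-q^{hj}}{1-q^{gj}}\,(y^j-Q^{-jn}).\]
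Expand $[\gamma]^j=(q^\gamma-1)^j/(q-1)^j$. This shows that $p_j([\mathcal C_k])$ is a polynomial in $y$ of degree at most $j$, with coefficients independent of $k$. Its $y^j$ coefficient is $\big(q^{g-\beta}/(q-1)\big)^j\ps(p_j)$. Since power sums generate the symmetric functions, the same holds with $p_j$ replaced by any homogeneous $f$ of degree $j$.

By the $q$-binomial theorem,
\[\sum_{k=0}^n(-1)^kQ^{\binom k2}\qb nkQ Q^{-kj}=\prod_{i=0}^{n-1}(1-Q^{i-j}).\]
This is $0$ for $0\le j<n$, and is $Q^{-\binom{n+1}2}(q-1)^n\prod_i[gi]$ for $j=n$. Part (1) follows because $n(g-\beta)-g\binom{n+1}2=-\sum_i\varepsilon_i$.

The first series in (2) is a linear combination of the $1/(1-x_kt)$. The second is a linear combination of the $\prod_{\gamma\in\mathcal C_k}(1-[\gamma]t)^{-1}$. Multiplying either series by the stated denominator therefore gives a polynomial of degree at most $n$. By (1), that polynomial is divisible by $t^n$, which proves (2).
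\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}: the coincidental types}\label{ssec:A}

\begin{proof}
We first claim that
\begin{equation}\label{eq:master}
[T_\cx]f(\Xi_W(q))=\sum_{k=0}^nw_k\,f([\mathcal C_k])=\frac{\Delta_1(f)}{P_W}.
\end{equation}
For $A_n$ and $G(r,1,n)$, the first equality follows from \eqref{eq:spectral} and Lemma~\ref{lem:support}. For $I_2(h)$ and $H_3$, the only characters of levels $0$ and $n$ are the trivial and sign characters. So by \S\ref{ssec:JM}, $\cont(\chi)$ depends only on $k_\chi$, and it equals $\mathcal C_k$ on each integer level $k$. The other levels contribute nothing, by Lemma~\ref{lem:weights}. The second equality is \eqref{eq:weights}, expanded by the $q$-binomial theorem.

Put $Q=q^g$. By \cite[I.2, Ex.~5]{Mac} and the relation $d_{n+1-j}=h-g(j-1)$,
\[\ps(h_n)=\prod_{i=1}^n\frac{[h+\varepsilon_i-1]}{[gi]},\qquad \ps(e_p)=Q^{\binom p2}\prod_{j=1}^p\frac{[d_{n+1-j}]}{[gj]}.\]
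Parts (1), (2) and (4) now follow from \eqref{eq:master} and Lemma~\ref{lem:diff}.

For (3), put $E_k(t)=\prod_{\gamma\in\mathcal C_k}(t+[\gamma])$. By \eqref{eq:master}, the left side of (3) equals
\begin{equation}\label{eq:Esum}
\frac1{P_W}\sum_{k=0}^n(-1)^kQ^{\binom k2}\qb nkQ E_k(t_1)\cdots E_k(t_m).
\end{equation}
Write $\Pi_j(x,y)=\prod_{i=0}^{j-1}(x-yQ^{-i})$. One form of the $q$-Chu--Vandermonde identity is
\[\Pi_j(x,z)=\sum_{\rho=0}^jQ^{-\rho(j-\rho)}\qb j\rho Q\Pi_{j-\rho}(x,y)\,\Pi_\rho(y,z).\]
Take $j=n-k$, $x=(q-1)t-1$, $y=-q^{-1-gk}$ and $z=q^hy$. For $0\le i<j$ we then have
\[\frac{x-zQ^{-i}}{q-1}=t+[h-\varepsilon_{k+1+i}],\qquad
\frac{x-yQ^{-i}}{q-1}=t+[-\varepsilon_{k+1+i}],\qquad
\frac{y-zQ^{-i}}{q-1}=q^{-1-gk}[d_{n-i}].\]
Divide the identity by $(q-1)^j$ and multiply it by $\prod_{i\le k}(t+[-\varepsilon_i])$. The result is
\[E_k(t)=P_W\sum_{\rho=0}^{n-k}q^{-\rho(1+g(n-\rho))}\qb{n-k}\rho Q\binom t{n-\rho}_W.\]
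Substituting this into \eqref{eq:Esum} and summing over $k$ with \eqref{eq:M} gives (3).
\end{proof}

The same lemmas handle type $D$.

\begin{theorem}\label{thm:typeD}
Let $n\ge4$, $h=2n-2$ and $x_k=\sum_{j=1-k}^{n-1-k}[2j]$. Then
\begin{align*}
\sum_{j\ge0}a_q(D_n;j)\,t^j&=\frac{[n-1]_{q^2}^{\,n-1}\;t^{n-1}}{q^{(n-1)(n-2)}[n]}\cdot\frac{(1-x_nt)-q^{-n}(1-x_0t)}{\prod_{k=0}^n(1-x_kt)},\\
\sum_{j\ge0}b_q(D_n;j)\,t^j&=\qb{2n-3}{n-1}{q^2}\frac{t^{n-1}}{q^{(n-1)(n-2)}[n]}\cdot\frac{(1-[-h]t)-q^{-n}(1-[h]t)}{\prod_{|k|<n}(1-[2k]t)}.
\end{align*}
\end{theorem}

\begin{proof}
The coexponents are $1,3,\dots,2n-3$ and $n-1$. So the right side of \eqref{eq:weights} is
\[\frac{1-q^{n-2}z}{P_W}\prod_{i=0}^{n-2}(1-q^{2i}z),\qquad P_W=[n]\prod_{i=1}^{n-1}[2i].\]
Use Lemma~\ref{lem:diff} with $n-1$ in place of $n$, and with $g=2$. Apart from one extra $0$, its multiset $\mathcal C_k$ lists the contents on level $k$ when $\beta=0$, and those on level $k+1$ when $\beta=2$. Lemma~\ref{lem:support} therefore gives
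\[[T_\cx]f(\Xi_W(q))=\big(\Delta_0(f)-q^{n-2}\Delta_2(f)\big)/P_W.\]
For homogeneous $f$ of degree $n-1$, Lemma~\ref{lem:diff}(1) gives
\[\frac{\Delta_0(f)}{P_W}=\frac{f(1,q^2,\dots,q^{2n-4})}{q^{(n-1)(n-2)}[n]},\qquad q^{n-2}\Delta_2(f)=q^{-n}\Delta_0(f).\]
Now apply Lemma~\ref{lem:diff}(2) to both terms and put them over a common denominator.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}: the obstruction in the other types}\label{ssec:B}

\begin{proof}
Theorem~\ref{thm:A}(1) shows that (1) implies (2). Assume (2). We may assume that $n\ge2$, so that $1=\varepsilon_1<\varepsilon_2$. We will show that
\begin{equation}\label{eq:div}
k\ \text{ divides }\ 2(\varepsilon_{k+1}-1)\qquad\text{for }1\le k<n.
\end{equation}

\emph{Step 1: the poles.} Write $z=\sum_\chi z_\chi\pi_\chi$. The scalar $z_\chi\in K$ specializes to $N-hk_\chi$, so characters of different levels have different $z_\chi$. Substituting $t=1/s$ in (2) gives
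\[\sum_\chi\frac{[T_\cx]\pi_\chi}{s-z_\chi}=\frac A{s^{n+1}D(1/s)}.\]
The denominator on the right is a monic polynomial of degree $n+1$. By \eqref{eq:weights}, all of $w_0,\dots,w_n$ are nonzero. So each level $k\in\{0,\dots,n\}$ contributes at least one pole on the left. It follows that each contributes exactly one pole $x_k\in K$, with residue $w_k$, and that there are no other poles. Thus $A\ne0$ and
\begin{equation}\label{eq:res}
w_k\prod_{j\ne k}(x_k-x_j)=A\qquad(0\le k\le n).
\end{equation}

Let $\ord:K^\times\to\frac12\mathbb Z$ be the order of vanishing at $q=0$, with $\ord q=1$. Put $\delta_{ij}=\ord(x_i-x_j)$, with $\delta_{ii}=\infty$, and put $\sigma_k=\sum_{j\ne k}\delta_{kj}$. By \eqref{eq:weights}, $\ord w_k=\sum_{i\le k}(\varepsilon_i-1)$. Hence \eqref{eq:res} gives
\begin{equation}\label{eq:sigma}
\sigma_k-\sigma_{k+1}=\varepsilon_{k+1}-1,\qquad\text{and so}\qquad\sigma_0=\sigma_1>\sigma_2>\dots>\sigma_n.
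\end{equation}

\emph{Step 2: for $i\ne j$, we have $\delta_{ij}=\min(\delta_{0i},\delta_{0j})$.} Let $I=\{l:\delta_{il}\ge\delta_{ij}\}$, which contains $i$ and $j$. Choose distinct $b,b'\in I$ with $\delta_{bb'}$ as large as possible, and let $l\notin\{b,b'\}$.

Both $\delta_{bl}$ and $\delta_{b'l}$ are at most $\delta_{bb'}$. If $l\in I$, this holds by the choice of $b,b'$. If $l\notin I$, both equal $\delta_{il}$, which is less than $\delta_{ij}\le\delta_{bb'}$. The ultrametric inequality now gives $\delta_{bl}=\delta_{b'l}$.

Therefore $\sigma_b=\sigma_{b'}$, and \eqref{eq:sigma} forces $\{b,b'\}=\{0,1\}$. So $0\in I$, that is, $\delta_{0i}\ge\delta_{ij}$. By symmetry $\delta_{0j}\ge\delta_{ij}$. The ultrametric inequality gives the reverse bound $\delta_{ij}\ge\min(\delta_{0i},\delta_{0j})$.

\emph{Step 3: divisibility.} By Step 2, $\delta_{0i}\le\delta_{0j}$ implies $\sigma_i\le\sigma_j$. So \eqref{eq:sigma} forces $\delta_{01}>\delta_{02}>\dots>\delta_{0n}$. Then $\sigma_k=k\delta_{0k}+\sum_{j>k}\delta_{0j}$ for $k\ge1$, and
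\[\varepsilon_{k+1}-1=\sigma_k-\sigma_{k+1}=k(\delta_{0k}-\delta_{0,k+1})\in\tfrac k2\mathbb Z.\]
This proves \eqref{eq:div}. The following table shows that \eqref{eq:div} fails in every type not listed in (1).
\[\begin{array}{c|ccccccc}
W&D_n\ (n\ge4,\ n\ne5)&D_5&E_6&E_7&E_8&F_4&H_4\\\hline
k&n-1&3&4&3&5&3&3\\
2(\varepsilon_{k+1}-1)&4(n-1)-4&8&14&16&36&20&56
\end{array}\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}: factors of prescribed cycle type}\label{ssec:C}
From here on the group is $\symm_n$, and we index $J_i(q)$ as in \cite{B+}.

\begin{proof}
Let $\gamma_k(\mu)$ be the scalar by which $\widetilde\Gamma_\mu$ acts on the module of the hook $(n-k,1^k)$. There are unique scalars $y_{\mu,\rho}$ with
\[\gamma_k(\mu)=\sum_{\rho=0}^{n-1}y_{\mu,\rho}\qb{n-1-k}\rho q\qquad(0\le k\le n-1),\]
because this system is triangular. Only hooks contribute to $[T_\cx]$, with one on each level. So \eqref{eq:weights} and \eqref{eq:M} give
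\begin{equation}\label{eq:yM}
[T_\cx]\widetilde\Gamma_{\mu^1}\cdots\widetilde\Gamma_{\mu^m}=\frac1{[n]!}\sum_{\rho_1,\dots,\rho_m}\M^{n-1}_\rho(q)\prod_iy_{\mu^i,\rho_i}.
\end{equation}

By \eqref{eq:Ram}, $\sum_\mu\bar q_\mu\widetilde\Gamma_\mu=\sum_\lambda s_\lambda\pi_\lambda/F_\lambda$. Letting both sides act on a hook module, we get
\[s_{(n-k,1^k)}=F_{(n-k,1^k)}\sum_\mu\gamma_k(\mu)\,\bar q_\mu,\qquad F_{(n-k,1^k)}=\frac{q^{\binom{k+1}2}}{[n]!}\qb{n-1}kq.\]
Insert this into the identity $h_n[(z-1)X]=(z-1)\sum_k(-1)^kz^{n-1-k}s_{(n-k,1^k)}$. Use
\[\qb{n-1}kq\qb{n-1-k}\rho q=\qb{n-1}\rho q\qb{n-1-\rho}kq\]
and sum over $k$ by the $q$-binomial theorem. This yields
\begin{equation}\label{eq:R}
h_n[(z-1)X]=\frac1{[n]!}\sum_{\mu,\rho}y_{\mu,\rho}\qb{n-1}\rho qR_\rho(z)\,\bar q_\mu,\qquad R_\rho(z)=z^\rho\prod_{i=0}^{n-1-\rho}(z-q^i).
\end{equation}

The Cauchy identity and principal specialization for Hall--Littlewood functions \cite[III.(4.4) and III.2, Ex.~1]{Mac} give
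\[h_n[(1-u)X]=\sum_{\nu\vdash n}t^{b(\nu)}P_\nu(x;t)\prod_{i=0}^{\ell(\nu)-1}(1-ut^{-i}).\]
With $u=1/z$ and $t=1/q$, this becomes $h_n[(z-1)X]=\sum_\nu q^{-b(\nu)}R_{|\bar\nu|}(z)P_\nu(x;q^{-1})$. The $R_\rho$ are linearly independent, so comparison with \eqref{eq:R} gives
\[\sum_\mu y_{\mu,\rho}\,\bar q_\mu=[n]!\,\qb{n-1}\rho q^{-1}\sum_{\nu\vdash n,\ |\bar\nu|=\rho}q^{-b(\nu)}P_\nu(x;q^{-1}).\]
Together with \eqref{eq:yM}, this proves \eqref{eq:C1}.

For \eqref{eq:C2}, fix $\mu$ with $\ell$ parts and put $d=n-\ell$. By the ordinary Cauchy identity, the coefficient of $\bar q_\mu$ in $h_n[(q^j-1)X]$ is $(q-1)^\ell m_\mu(1,q,\dots,q^{j-1})$. This vanishes for $j<\ell$. Also, $R_\rho(q^j)\ne0$ exactly when $\rho\ge n-j$.

Setting $z=q,q^2,\dots,q^{\ell-1}$ in \eqref{eq:R} now shows in turn that $y_{\mu,\rho}=0$ for all $\rho>d$. Next set $z=q^\ell$. Since $R_d(q^\ell)=q^{\ell d+\binom\ell2}(q-1)^\ell[\ell]!$ and $\ell d+\binom\ell2=\binom n2-\binom d2$, we find
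\[y_{\mu,d}=q^{\binom d2-\binom n2}\,[n]\,[d]!\;\frac{m_\mu(1,q,\dots,q^{\ell-1})}{[\ell]}.\]
If $\sum_i|\bar\mu^i|=n-1$, the only term of \eqref{eq:yM} that can be nonzero has $\rho_i=|\bar\mu^i|$ for all $i$. By the value of $\M^{n-1}_\rho(q)$ recalled after \eqref{eq:M}, that term is
\[q^{\binom{n-1}2-m\binom n2}\,[n]^{m-1}\prod_i\frac{m_{\mu^i}(1,q,\dots,q^{\ell(\mu^i)-1})}{[\ell(\mu^i)]}.\]
Multiplying by $q^{n-1}$ converts the $\widetilde\Gamma_{\mu^i}$ into the $\Gamma_{\mu^i}$ and gives \eqref{eq:C2}.
\end{proof}

\begin{example}
For $n=5$, formula \eqref{eq:C2} gives $[T_\cx]\Gamma_{(3,1,1)}^2=q^{-4}[5](1-q+q^2)^2$. With $\xi^2=q-2+q^{-1}$, this is $\xi^8+7\xi^6+16\xi^4+15\xi^2+5$, the value tabulated in \cite[\S2]{FW}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:D}: factoring any cycle type}\label{ssec:D}
The element $G_\nu(L_1,\dots,L_n)$ acts on the module indexed by $\lambda$ as the scalar $G_\nu[B_\lambda]$, where $B_\lambda=\sum_{\square\in\lambda}q^{\ct(\square)}$. We expand this scalar as follows (cf.\ \cite{GHT}).

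\begin{lemma}\label{lem:GHT}
For all partitions $\lambda$ and $\nu$, and with $U=1/(1-q)$,
\[G_\nu[B_\lambda]=(-1)^{|\nu|}q^{\ct(\nu)}\sum_{\eta\subseteq\nu}s_{\nu/\eta}[qU]\,\frac{s_{\lambda/\eta}[U]}{s_\lambda[U]}.\]
\end{lemma}

\begin{proof}
Put $(q)_j=\prod_{i=1}^j(1-q^i)$. Then $h_j[U]=1/(q)_j$ for $j\ge0$, and $h_j=0$ for $j<0$. Evaluate the Newton expansion $y^b=\sum_j\left[\begin{smallmatrix}b\\j\end{smallmatrix}\right]_q\prod_{i<j}(y-q^i)$ at $y=q^a$. For $a,b\ge0$ this gives
\[q^{ab}=(q)_a(q)_b\sum_{j\ge0}\frac{(-1)^jq^{\binom j2}}{(q)_j}\,h_{a-j}[U]\,h_{b-j}[U].\]
Take $M\ge\max(\ell(\lambda),\ell(\nu))$, and write $\hat\eta_i=\eta_i+M-i$ for any partition $\eta$ with at most $M$ parts. The Cauchy--Binet and Jacobi--Trudi formulas give
\[\det\big(q^{\hat\lambda_i\hat\nu_j}\big)_{i,j=1}^M=\sum_{\eta\subseteq\nu}s_{\lambda/\eta}[U]\,s_{\nu/\eta}[U]\prod_{i=1}^M(q)_{\hat\lambda_i}(q)_{\hat\nu_i}\frac{(-1)^{\hat\eta_i}q^{\binom{\hat\eta_i}2}}{(q)_{\hat\eta_i}}.\]
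Divide by the same identity for $\nu=\varnothing$, and put $z=q^{M-1}$. We obtain
\[s_\nu(q^{\hat\lambda_1},\dots,q^{\hat\lambda_M})=\sum_{\eta\subseteq\nu}s_{\nu/\eta}[U]\,\frac{s_{\lambda/\eta}[U]}{s_\lambda[U]}\prod_{\square\in\eta}\big(-zq^{\ct(\square)}\big)\prod_{\square\in\nu/\eta}\big(1-zq^{1+\ct(\square)}\big).\]
The alphabet on the left is $\sum_iq^{\hat\lambda_i}=U+z\big((q-1)B_\lambda+q/(q-1)\big)$. So both sides are polynomials in $z$ with coefficients independent of $M$. They agree for infinitely many values of $z$, and hence identically. Comparing the coefficients of $z^{|\nu|}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $Z=(q-1)X$. The substitution $X\mapsto Z$ is self-adjoint for the Hall inner product. So \eqref{eq:Ram} gives $\chi^\lambda(T_\mu)=(q-1)^{-\ell}[x^\mu]s_\lambda[Z]$, and hence
\[[T_\mu]\pi_\lambda=(-1)^n(1-q^{-1})^d\,s_\lambda[U]\,[x^\mu]s_\lambda[Z].\]
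Multiply by $G_\nu[B_\lambda]$, sum over $\lambda\vdash n$, and apply Lemma~\ref{lem:GHT}:
\[[T_\mu]G_\nu(L_1,\dots,L_n)=(-1)^{n+|\nu|}(1-q^{-1})^dq^{\ct(\nu)}\,[x^\mu]\sum_\eta s_{\nu/\eta}[qU]\sum_\lambda s_{\lambda/\eta}[U]\,s_\lambda[Z].\]
Here $\lambda$ may run over all partitions, since $x^\mu$ has degree $n$. As $UZ=-X$, the skew Cauchy identity evaluates the inner sum as $s_\eta[Z]\prod_i(1-x_i)$. The sum over $\eta$ is then $s_\nu[Z+qU]\prod_i(1-x_i)$. This proves (1).

For (2), put $\hat s_\nu=s_\nu[Z]$. This is the top-degree part of both $G_\nu$ and $s_\nu[Z+qU]$. The product $\prod_{i\le\ell}(1-x_i)$ has degree $n-d$. So the right side of (1) vanishes when $|\nu|<d$. When $|\nu|=d$, it equals $(1-q^{-1})^dq^{\ct(\nu)}[x^{\bar\mu}]\hat s_\nu$.

The $G_\nu$ with $|\nu|<d$ span the symmetric functions of degree less than $d$. So $[T_\mu]$ vanishes on every symmetric polynomial of degree less than $d$ in the $L_i$, or equivalently in the $J_i(q)$. For $|\nu|=d$, the difference $G_\nu(L_1,\dots,L_n)-(q-1)^d\hat s_\nu(\Xi_n(q))$ is such a polynomial. Therefore
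\[[T_\mu]\,\hat s_\nu(\Xi_n(q))=q^{\ct(\nu)-d}\langle h_{\bar\mu},\hat s_\nu\rangle=q^{\ct(\nu)-d}\langle e_{\bar\mu},\omega\hat s_\nu\rangle.\]
Now $\omega\hat s_\nu=(-1)^ds_\nu[(1-q)X]$, and the bases $s_\nu[(1-q)X]$ and $s_\nu[X/(1-q)]$ are dual. Hence the last expression equals $q^{-d}\langle\nabla e_{\bar\mu},\omega\hat s_\nu\rangle$. The $\hat s_\nu$ with $|\nu|=d$ form a basis in degree $d$, so (2) follows by linearity.
\end{proof}

\begin{example}
Let $\mu=(2^d)$, and let $f^\nu$ be the number of standard tableaux of shape $\nu$. Then
\[[T_\mu]\,e_1^d(\Xi_{2d}(q))=q^{-d}\sum_{\nu\vdash d}(f^\nu)^2q^{\ct(\nu)}.\]
For $d=2$ this is $q^{-2}(q+q^{-1})$, in agreement with \cite[\S2]{FW}. For $d=3$ it is $q^{-6}(q^6+4q^3+1)$, which has zeros off the unit circle. So a formula for general $\mu$ cannot be a product of $q$-integers.
\end{example}

\section{Final remarks}\label{sec:final}

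\subsection{Connections to diagonal harmonics}
By Haiman's theorem \cite{Hai}, $\nabla e_{n-1}$ is the Frobenius series of the diagonal harmonics $DH_{n-1}$, here at $t=1/q$. Take $\mu=(n)$ in Theorem~\ref{thm:D}(2). The choices $f=e_1^{n-1}$ and $f=h_{n-1}$ give $q^{1-n}$ times the Hilbert series of $DH_{n-1}$ and of its alternating part. This accounts for the two coincidences noted in \cite[\S5.4]{B+}.

\subsection{Other complex reflection groups}
The word ``coincidental'' usually also covers the non-real exceptional Shephard groups \cite{RSS}. We have not treated these, nor the non-real groups $G(r,r,n)$. For spetsial groups, Miller's trace formula \cite{Mil} is the natural replacement for Theorem~\ref{thm:GLTW}.

\subsection{Transitive factorizations}
Theorem~\ref{thm:D} deforms counts of all factorizations, with no transitivity condition. We do not know a Hecke analogue of Hurwitz's product formula for minimal transitive factorizations.

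\end{document}
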